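\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hyp}{\mathbb{H}^3}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Counting minimal surfaces with helicoidal barriers]
{Counting Minimal Surfaces in Quasi-Fuchsian Manifolds with Helicoidal Barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Wang proved that for every $N$ some quasi-Fuchsian manifold contains
at least $2^N$ closed, embedded, incompressible minimal surfaces. We give a
short proof. The manifold is glued from copies of one solid torus. In each copy,
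a geodesic joining the two ends of the manifold is covered by two overlapping
barriers. A closed incompressible minimal surface can be made to avoid either
barrier, but it cannot avoid both.
\end{abstract}

\maketitle

\section{Introduction}

Let $M=\Hyp/\Gamma$ be a quasi-Fuchsian manifold. Thus the limit set of $\Gamma$
is a Jordan curve in the sphere at infinity $S^2_\infty$, and $M$ is
diffeomorphic to $S\times\R$ for a surface $S$. A closed surface in $M$ is
\emph{incompressible} if it is not a sphere and its fundamental group injects
into $\pi_1(M)$.

\emph{Throughout, $S$ is closed, connected, orientable and of genus at least two.}

By the work of Schoen--Yau \cite{SY79}, Sacks--Uhlenbeck \cite{SU82} and
Freedman--Hass--Scott \cite{FHS83}, $M$ contains an embedded minimal surface
homotopic to $S$. Uhlenbeck \cite{Uhl83} proved uniqueness when the principal
curvatures lie in $(-1,1)$, and Anderson \cite{And83} showed that uniqueness can
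fail. The aim of this paper is to give a short proof of the following theorem
of Huang and Wang \cite{HW15}.

\begin{theorem}\label{main}
Let $N$ be a positive integer. Some quasi-Fuchsian manifold contains at least
$2^N$ distinct closed, embedded, incompressible minimal surfaces.
\end{theorem}

The surfaces we find are stable and homotopic to $S$. Lifting them to $\Hyp$
recovers the second theorem of \cite{HW15}.

\begin{theorem}\label{plateau}
Let $N$ be a positive integer. Some Jordan curve in $S^2_\infty$ is the
asymptotic boundary of at least $2^N$ distinct complete embedded minimal disks
in $\Hyp$.
\end{theorem}

We know of two earlier approaches. The proof in \cite{HW15} draws a Jordan curve
with $2N-1$ narrow bridges and approximates it by the limit set of a reflection
group. It uses least area catenoids as barriers, an idea credited there to
Thurston, and tells the resulting surfaces apart by a lemma from link theory.
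The second approach uses short geodesics, and goes back to unpublished work of
Hass and Thurston (see \cite{HW15,Has15}). Wang \cite{Wan12} showed that a minimal
surface can be placed on either side of a short geodesic with large twist, so
that $N$ such geodesics give $2^N$ surfaces. His proof uses tube estimates,
shrinkwrapping and Otal's unlinking theorem. Huang and Wang \cite{HW19} obtained
examples by approximating infinite cyclic covers of fibered hyperbolic
manifolds; see also \cite{CHLV25}. The second approach can keep the genus fixed.
Here, as in \cite{HW15}, the genus grows with $N$.

We borrow from both approaches. From \cite{HW15} we take the scheme of independent
choices between two barriers, and the classical use of chains of orthogonal
circles. From \cite{Wan12} we take the idea of passing on either side of a twisted
geodesic. What shortens the proof is that, for a suitable twist, the helicoidal
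minimal surfaces of Ripoll \cite{Rip89} bound two barriers which are disjoint at
infinity but \emph{overlap} along the axis. This is checked with one integral,
and it makes the surfaces distinct for an immediate reason. No area comparison,
link theory or approximation of Kleinian groups is needed. Apart from standard
facts, we quote only the existence theorem for least area surfaces
(Theorem~\ref{exist}), a version of which the earlier proofs also use.

\subsection*{Outline of the construction}
The quotient of $\Hyp$ by a screw motion is a solid torus. In it we place two
overlapping barriers, and we remove two closed chains of small half-spaces
which miss them. Doubling in all the new faces gives a quasi-Fuchsian manifold
made of as many copies of this block as we please. We then delete one barrier
from each copy and minimize area in what is left.

\subsection*{Plan of the paper}
Section~\ref{prelim} states the background and constructs the barriers. In
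Section~\ref{construction} we choose the half-spaces (\S\ref{s:circles}), build
the manifold (\S\ref{s:manifold}) and prove the theorems (\S\ref{s:proof}).

\section{Preliminaries}\label{prelim}

\subsection{Quasi-Fuchsian manifolds}\label{s:qf}
We use the following standard characterization (see \cite{Mar74} and
\cite[\S1.1]{LS14}). A complete hyperbolic three-manifold homeomorphic to
$S\times\R$ is quasi-Fuchsian if and only if it has a nonempty compact subset
whose preimage in $\Hyp$ is convex.

A \emph{half-space} will always include its disk at infinity, and its interior
is taken in $\Hyp\cup S^2_\infty$.

\subsection{Minimal surfaces in mean convex domains}
A piecewise smooth boundary is \emph{mean convex} if its faces have nonnegative
mean curvature with respect to the inward normal, and meet transversally at
interior angles less than $\pi$.

\begin{theorem}\label{exist}
Let $Y$ be a compact, connected, orientable, irreducible Riemannian
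three-manifold with piecewise smooth mean convex boundary. Let $F\subset Y$ be a
closed, orientable, embedded, incompressible surface. Then the inclusion of $F$
is homotopic in $Y$ to a minimal immersion of least area in its homotopy class.
This immersion is an embedding, or it double covers an embedded one-sided
surface.
\end{theorem}

Existence is proved in \cite{SY79,SU82} and embeddedness in
\cite[Theorem~5.1]{FHS83}. For manifolds with boundary see \cite{MY82},
\cite[\S7]{FHS83} and \cite[\S6]{HS88}. The one-sided case does not occur when
$Y\subset S\times\R$, because $S\times\R$ embeds in $\R^3$.

\subsection{Helicoidal minimal surfaces in $\Hyp$}\label{s:barrier}
In the upper half-space model $\C\times(0,\infty)$, write points as
$(e^{z+i\theta}\tanh r,\ e^z/\cosh r)$. Then $r$ is the distance to the vertical
axis, the points with $r=\infty$ form $\C^*\subset S^2_\infty$, and the metric is
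\[
   dr^2+\sinh^2 r\,d\theta^2+\cosh^2 r\,dz^2 .
\]
Given $a\ge0$, put $\varphi=\theta-az$. The coordinates $(r,\varphi,z)$ give an
identification
\[
   \Hyp\cup\C^*=D\times\R ,
\]
where $D$ is the closed disk with polar coordinates $(r,\varphi)$,
$0\le r\le\infty$. Translation by $s$ in the $\R$ factor is an isometry $g_s$. It
is the screw motion which multiplies $\C^*$ by $e^{(1+ia)s}$.

The minimal surfaces invariant under all $g_s$ were described in \cite{Rip89}.
We derive the one we need, using the reduction of Hsiang and Lawson \cite{HL71}.

\begin{lem}\label{barrier}
For some $a>0$ there is a properly embedded arc $c\subset D$, with endpoints
$(\infty,\pi/4)$ and $(\infty,3\pi/4)$, such that
\begin{enumerate}
\item $(c\times\R)\cap\Hyp$ is a smooth minimal surface;
\item $c$ misses the closed radius from the center of $D$ to $(\infty,\pi/2)$.
\end{enumerate}
\end{lem}

\begin{proof}
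Put
\[
   \alpha(r)=\sqrt{\cosh^2r+a^2\sinh^2r},\qquad
   \beta(r)=\sinh r\cosh r,\qquad b=\beta(1).
\]
The surface lying over a curve $(r(\tau),\varphi(\tau))$ has area element
$\sqrt{\alpha^2\dot r^2+\beta^2\dot\varphi^2}\,d\tau\,dz$. Its mean curvature is
independent of $z$, so minimality can be tested with variations independent of
$z$. Hence the surface is minimal when the curve is a geodesic of the metric
$\alpha^2dr^2+\beta^2d\varphi^2$.

Let $c$ be the geodesic tangent to the circle $r=1$ at $\varphi=-\pi/2$. In arc
length, Clairaut's relation gives $\beta^2\dot\varphi=b$, and so
$\alpha^2\dot r^2=1-b^2/\beta^2$. Since $\beta'>0$, the coordinate $r$ increases
to $\infty$ in both directions, and $c$ consists of the two graphs
\[
   \varphi=-\frac\pi2\pm u_a(r),\qquad
   u_a(r)=\int_1^r\frac{b\,\alpha}{\beta\sqrt{\beta^2-b^2}},\qquad
   1\le r\le\infty .
\]
When $a=0$ we have $\alpha=\cosh r\le\cosh 2r=\beta'$, so
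\[
   u_0(\infty)\le\int_b^\infty\frac{b\,d\beta}{\beta\sqrt{\beta^2-b^2}}=\frac\pi2 .
\]
In general $a\sinh r\le\alpha\le\sqrt{1+a^2}\,\cosh r$. By the upper bound and
dominated convergence, $u_a(\infty)$ is finite and continuous in $a$. By the lower
bound it tends to $\infty$ with $a$. Choose $a$ with $u_a(\infty)=3\pi/4$. Along
$c$ we then have $r\ge1$, while $\varphi$ increases from $-5\pi/4$ to $\pi/4$.
So $c$ is embedded, has the stated endpoints, and satisfies (2).
\end{proof}

Fix this $a$. Let $T^+$ be the component of $D\setminus c$ containing the radius
in (2), and let $T^-$ be its image under the half-turn
$\varphi\mapsto\varphi+\pi$ (Figure~\ref{fig}). The half-turn is an isometry of
$\Hyp$, so both regions $T^\pm\times\R$ are bounded by minimal surfaces. Moreover:
\begin{itemize}
\item[(B1)] $T^+\cup T^-$ contains the whole diameter $d$ joining the points
$(\infty,\pm\pi/2)$.
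\item[(B2)] The closure of $T^\pm$ is a topological disk meeting $\partial D$ in
one arc. It contains neither $(\infty,0)$ nor $(\infty,\pi)$.
\end{itemize}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.8]
\fill[gray!25] (45:1) arc (45:135:1) .. controls (-.6,-.8) and (.6,-.8) .. (45:1);
\draw[thick] (135:1) .. controls (-.6,-.8) and (.6,-.8) .. (45:1);
\draw[thick,dashed] (225:1) .. controls (-.6,.8) and (.6,.8) .. (315:1);
\draw (0,0) circle (1);
\draw (0,-1)--(0,1) node[above] {$d$};
\fill (1,0) circle (.035); \node[right] at (1,0) {$(\infty,0)$};
\fill (-1,0) circle (.035); \node[left] at (-1,0) {$(\infty,\pi)$};
\node at (.28,.68) {$T^+$}; \node at (.28,-.68) {$T^-$};
\end{tikzpicture}
\caption{The disk $D$, schematically. The region $T^+$ is shaded, and $T^-$ lies
below the dashed arc.}\label{fig}
\end{figure}

\section{Main Construction}\label{construction}

\subsection{Two chains of circles on $S^2_\infty$}\label{s:circles}
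The points $(\infty,0)$ and $(\infty,\pi)$ of $D$ correspond to the spirals
$\{\pm e^{(1+ia)s}:s\in\R\}$ in $\C^*$. We place small disks along them. For
$\delta>0$ put
\[
   q=e^{(1+ia)\delta},\qquad \rho=\frac{|q-1|}{\sqrt{1+|q|^2}},\qquad
   \Delta=\{\zeta\in\C:|\zeta-1|\le\rho\},
\]
and consider the two chains of disks $(q^k\Delta)_{k\in\Z}$ and
$(-q^k\Delta)_{k\in\Z}$.

\begin{lem}\label{circles}
If $\delta$ is small, consecutive disks of a chain have orthogonal boundaries,
and all other pairs of disks are disjoint. Moreover, the closed half-spaces over
the disks lie in $D\times\R$ and miss $\overline{T^\pm}\times\R$.
\end{lem}

\begin{proof}
By symmetry it suffices to compare $\Delta$ with the other disks. Orthogonality
is the identity $|q-1|^2=\rho^2+|q|^2\rho^2$. The disks $\Delta$ and $w\Delta$ are
disjoint when
\[
   f(w):=\frac{|w-1|}{1+|w|}>\rho .
\]
Let $\kappa=|1+ia|$. Then $\rho\sim\kappa\delta/\sqrt2$ as $\delta\to0$, and
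$f(e^{(1+ia)s})\sim\kappa|s|/2$ as $s\to0$. Fix $s_0>0$ such that
$f(e^{(1+ia)s})\ge\frac25\kappa|s|$ for $|s|\le s_0$. For small $\delta$ this gives
$f(q^k)\ge\frac45\kappa\delta>\rho$ whenever $2\le|k|\le s_0/\delta$. The part
$|s|\ge s_0$ of the first spiral, and all of the second, stay away from $1$. So
on them $f$ has a positive lower bound, which exceeds $\rho$ for small $\delta$.

As $\delta\to0$, the half-spaces over $\pm\Delta$ shrink to the points $\pm1$. By
(B2) they eventually lie in the complement of $\overline{T^\pm}\times\R$ in
$D\times\R$. So do the others, which are their images under the maps $g_{k\delta}$.
\end{proof}

\subsection{Constructing the manifold via reflections}\label{s:manifold}
Fix such a $\delta$ and any integer $n\ge3$. The solid torus
$V=D\times(\R/n\delta\Z)$ is the hyperbolic manifold
$\Hyp/\langle g_{n\delta}\rangle$ together with its torus at infinity. The
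half-spaces of Lemma~\ref{circles} descend to two cyclic chains in $V$, each made
of $n$ embedded half-spaces. Remove their interiors, and call the remaining
compact set $P$ the \emph{block}. It has $2n$ totally geodesic faces. Consecutive
faces meet at a right angle along a geodesic, and other pairs are disjoint, even
at infinity. The block contains the \emph{barriers} $\T^\pm$ and the geodesic
$\ell$ given by
\[
   \T^\pm=T^\pm\times(\R/n\delta\Z),\qquad \ell=d\times\{0\}.
\]
The closures of the barriers miss the faces, and by (B1)
\begin{equation}\label{cover}
   \ell\subset\T^+\cup\T^- .
\end{equation}

Let $A$ be an annulus with each boundary circle divided into $n$ edges, and call
these edges $e_1,\dots,e_{2n}$.

\begin{lem}\label{block}
There is a homeomorphism $P\to A\times[0,1]$ taking the faces to the rectangles
$e_j\times[0,1]$, and $\ell$ to an arc from $A\times\{0\}$ to $A\times\{1\}$.
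\end{lem}

\begin{proof}
The radii of the disks $D\times\{z\}$ are geodesic rays starting outside the
half-spaces. A ray which enters a half-space never leaves it, and it enters
exactly when its endpoint is interior to the disk at infinity. So each radius
meets $P$ in an initial segment, whose endpoint varies continuously in $V$.
Stretching these segments gives a homeomorphism $P\to V$. It takes the two
cycles of faces onto the two chains of disks in $\partial V$.

Each chain is an annulus which runs once around $V$ in the $z$ direction, and
the images of the faces cut it into $n$ rectangles. The chains miss the circles
$\varphi=\pm\pi/2$, so one lies in $|\varphi|<\pi/2$ and the other in
$|\varphi-\pi|<\pi/2$. They are therefore parallel longitudinal annuli whose union
separates the endpoints of $\ell$ in $\partial V$. A solid torus with two such
annuli is homeomorphic to the pair $(A\times[0,1],\partial A\times[0,1])$, and we
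may match up the rectangles.
\end{proof}

We now double in every face, in the usual way for right-angled polyhedra
(compare \cite{DJ91}). Take a copy $P_v$ of $P$ for each $v\in G=(\Z/2)^{2n}$. When
$v$ and $v'$ differ only in the $j$th coordinate, glue $P_v$ to $P_{v'}$ by the
identity map of the $j$th face. Call the resulting compact space $\Mbar$, and let
$M$ be $\Mbar$ without its points at infinity. Write $\T_v^\pm$ and $\ell_v$ for the
copies of $\T^\pm$ and $\ell$ in $P_v$.

\begin{lem}\label{manifold}
The space $M$ is a quasi-Fuchsian manifold, and each $\ell_v$ joins its two ends.
Every compact set $K\subset M$ lies in the interior of a compact set $C\subset M$
obtained by removing finitely many open half-spaces from $\Mbar$.
\end{lem}

\begin{proof}
Two blocks meet along each face, and four meet at right angles around each edge.
So $M$ is a complete hyperbolic manifold, and near each point at infinity $\Mbar$
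is modeled on $\Hyp\cup S^2_\infty$.

By Lemma~\ref{block}, $\Mbar\cong S\times[0,1]$, where $S$ is glued from $4^n$
copies of $A$ by the same rule, and each $\ell_v$ joins the two boundary
components. The surface $S$ is closed and connected. Orienting the copies of $A$
according to the parity of $\sum_j v_j$ orients $S$. Each copy has $2n$ edges,
each shared by two copies, and $2n$ vertices, each shared by four. Thus
\begin{equation}\label{euler}
   \chi(S)=4^n\Bigl(-\frac{2n}{2}+\frac{2n}{4}\Bigr)<0 .
\end{equation}

Each point of $\partial\Mbar$ has a neighborhood which is an embedded closed
half-space missing $K$. The interiors of finitely many of these cover
$\partial\Mbar$; let $C$ be the complement of their union. The preimage of $C$ in
$\Hyp$ is an intersection of half-spaces, so it is convex. Taking $K$ nonempty,
we see from \S\ref{s:qf} that $M$ is quasi-Fuchsian.
\end{proof}

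\subsection{Proof of the main theorem}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $n\ge3$ with $4^n\ge N$, and let $F\subset M$ be a smooth surface isotopic
to $S\times\{\frac12\}$. For each of the $2^{4^n}$ functions
$\eps\colon G\to\{+,-\}$ put
\[
   \T_\eps=\bigcup_{v\in G}\T_v^{\eps(v)} .
\]
The barriers in this union have disjoint closures, since they lie in different
blocks and stay away from the faces.

\smallskip\noindent
\textbf{Step 1}: \emph{$F$ is isotopic to a surface $F_\eps$ missing the closure
of $\T_\eps$.} By (B2), an isotopy of $D$, supported as near $\overline{T^\pm}$ as
we like, pushes $\overline{T^\pm}$ into any given neighborhood of $\partial D$.
Its product with the identity of the circle is an isotopy of $P$ which fixes a
neighborhood of the faces. Apply this in each $P_v$, with the sign $\eps(v)$. As
$F$ is compact, we can push the closure of $\T_\eps$ off $F$ in this way. The
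inverse isotopy takes $F$ to the required surface.

\smallskip\noindent
\textbf{Step 2}: \emph{$F$ is homotopic to an embedded minimal surface
$\Sigma_\eps$ missing $\T_\eps$.} Take $C$ from Lemma~\ref{manifold} with
$K=F_\eps$. Perturb the half-spaces defining $C$ so that their boundary planes and
the minimal annuli bounding $\T_\eps$ are in general position. Let $Y$ be the
component of $C\setminus\T_\eps$ containing $F_\eps$. It is compact. Locally it is
an intersection of regions bounded by transverse minimal surfaces, so its
boundary is mean convex.

It is also irreducible. Indeed, a sphere in the interior of $Y$ bounds a compact
ball in $M$. Each deleted half-space or barrier is connected, unbounded and
disjoint from the sphere, so it misses the ball. Hence the ball lies in $Y$.

Theorem~\ref{exist} now gives an embedded minimal surface $\Sigma_\eps\subset Y$
homotopic to $F_\eps$. In particular $\Sigma_\eps$ is incompressible in $M$.

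\smallskip\noindent
\textbf{Step 3}: \emph{The surfaces $\Sigma_\eps$ are distinct.} Suppose that
$\Sigma_\eps=\Sigma_{\eps'}$ and $\eps(v)\ne\eps'(v)$ for some $v$. This surface
misses both $\T_v^+$ and $\T_v^-$, so by \eqref{cover} it misses $\ell_v$. But
$\ell_v$ joins the two ends of $M$, so it has intersection number $\pm1$ with
every surface homotopic to $F$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{plateau}]
Write $M=\Hyp/\Gamma$. Each inclusion $\Sigma_\eps\subset M$ induces an isomorphism
of fundamental groups, so the preimage of $\Sigma_\eps$ in $\Hyp$ is a complete
embedded minimal disk. The group $\Gamma$ acts cocompactly on this disk, so its
asymptotic boundary is the limit set of $\Gamma$, a Jordan curve. Distinct
surfaces have distinct preimages.
\end{proof}

\begin{rem}[On stability and genus]
Each face of $Y$ lies on a connected, noncompact, properly embedded minimal
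surface which has $\Sigma_\eps$ on one side. By the strong maximum principle, the
compact surface $\Sigma_\eps$ cannot touch it. So $\Sigma_\eps$ lies in the
interior of $Y$, and is therefore stable. By \eqref{euler}, the $2^{4^n}$ surfaces
all have genus $1+n\,4^{n-1}$.
\end{rem}

\end{document}
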